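\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bm}{\mathbf m}
\newcommand{\Lb}{\mathfrak L}
\newcommand{\dU}{\mathsf d_{\Upsilon}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}

\begin{document}

\title{Rigidity Thresholds for Perturbed Lattices}
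\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be the point process obtained by moving each point of $\Z^d$ by an independent copy of a random vector $Y$. Peres and Sly discovered that, for $d\ge3$, this process can pass from number rigidity to deletion tolerance as $Y$ grows. Their work leaves open exactly which tails allow this transition, and where it takes place.
Firstly, we prove that $\Pi$ is rigid whenever $Y$ is small in weak $L^d$. For radially non-increasing densities and $d\ge3$, we prove that it is not rigid whenever $Y$ is large in weak $L^d$. In this class a rigid phase therefore exists if and only if $\PP(|Y|>r)=O(r^{-d})$. We also settle the critical decay $|y|^{-2d}$ omitted by Peres and Sly.
Secondly, we show that the critical standard deviation of the Gaussian perturbed lattice satisfies $2d\,e^{-1/(8\sigma_c^2)}\to\log2$ as $d\to\infty$.
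The proofs view the law of $\Pi$ as a product kernel with its labels erased, and compare different labelings of one configuration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following question. If every point of a lattice is displaced at random and the labels are forgotten, can one still tell whether a point is missing?

\paragraph{Perturbed lattices}
Let $(Y_x)_{x\in\Z^d}$ be independent copies of a random vector $Y$ in $\R^d$ with law $\mu$, and set
\[
\Pi:=\sum_{x\in\Z^d}\delta_{x+Y_x},\qquad \Pi_0:=\sum_{x\in\Z^d\setminus\{0\}}\delta_{x+Y_x}.
\]
We write $P$ and $P_0$ for their laws on the space $\Upsilon$ of locally finite point measures on $\R^d$.

\paragraph{Rigidity and tolerance}
Following Ghosh and Peres~\cite{GP}, $\Pi$ is \emph{rigid} if, for every bounded Borel set $B$, the number $\Pi(B)$ is a.s.\ a measurable function of $\Pi|_{B^c}$. We call $\Pi$ \emph{tolerant} if $P$ and $P_0$ are mutually absolutely continuous. For everywhere positive densities, this is equivalent both to deletion tolerance and to insertion tolerance in the sense of Holroyd and Soo~\cite{HS}; see Theorem~\ref{t:PS}.

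Holroyd and Soo showed that both forms of tolerance fail if $d\le2$ and $\E|Y|^d<\infty$, and asked which perturbed lattices are tolerant. Peres and Sly~\cite{PS} found that in dimension $d\ge3$ small perturbations can be rigid and large ones tolerant. We determine when this transition occurs, and we locate it.

\subsection{Existence of a rigid phase}
Suppose that $Y$ has a density comparable to $(1+|y|)^{-\alpha}$. By~\cite[Thm.~3.1]{PS}, the lattice perturbed by $\eps Y$ is tolerant for every $\eps>0$ if $\alpha<2d$, and rigid for small $\eps$ if $\alpha>2d$. That theorem does not cover $\alpha=2d$. Our first result shows that the relevant quantity is the weak $L^d$ norm
\[
[Y]:=\sup_{r>0}\ r\,\PP(|Y|>r)^{1/d}.
\]

\begin{Thm}[Thm.~\ref{t:weak}]\label{T1}
\leavevmode
\begin{enumerate}[$(i)$]
\item For every $d\ge1$ and every law $\mu$, if $[Y]\le10^{-10}$ then $\Pi$ is rigid.
\item For every $d\ge3$ there is $C_d<\infty$ with the following property. If $Y$ has a radially non-increasing density and $[Y]\ge C_d$, then $\Pi$ is not rigid. It is tolerant if, in addition, the density is everywhere positive.
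\end{enumerate}
\end{Thm}

Thus, for $d\ge3$ and radially non-increasing densities, the lattice perturbed by $\eps Y$ is rigid for some $\eps>0$ \emph{if and only if} $\PP(|Y|>r)=O(r^{-d})$. In that case rigidity is lost at scale $\eps\asymp1/[Y]$, with constants that do not depend on the law.

\paragraph{Overview}
$(a)$ The rigidity criterion of~\cite[Lem.~2.2]{PS} needs greedy lattice paths with weights $|Y_x|$ to grow linearly. This forces $\E|Y|^d<\infty$, see~\cite{CGGK}, and so cannot reach $\alpha=2d$.
$(b)$ We use a multiscale argument modelled on Gou\'er\'e's for the Boolean model~\cite{Gou}, with two changes. Only the endpoints of a displacement are counted, which allows an infinite $d$-th moment. Moreover, two displacement fields are controlled simultaneously under an \emph{arbitrary} coupling.
$(c)$ Assertion~$(ii)$ is a coarse-grained version of~\cite[Prop.~2.1]{PS}. It fails without some regularity of the density (Rmk.~\ref{r:sparse}).
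$(d)$ Related sufficient conditions are in~\cite{Ara}, for uniform perturbations, and in~\cite{DGL,Dje}, for projected lattices and spectra of random operators.

\subsection{The critical variance}
Let $Y\sim N(0,\sigma^2I_d)$ with $d\ge3$. Peres and Sly proved that there are thresholds $0<\sigma_r(d)\le\sigma_c(d)<\infty$, at which rigidity is lost and tolerance sets in, respectively. Our second result locates both.

\begin{Thm}[Thm.~\ref{t:gauss}]\label{T2}
For $\sigma_*=\sigma_r(d)$ and for $\sigma_*=\sigma_c(d)$,
\[
\frac1{8\sigma_*^2}=\log\frac{2d}{\log2}+o(1)\qquad\text{as }d\to\infty.
\]
\end{Thm}

\paragraph{Overview}
$(a)$ The rigidity criterion of~\cite{PS} applies only for $\sigma=O(1/d)$, so to our knowledge even the order of magnitude $(\log d)^{-1/2}$ was not known. Peres and Sly conjectured that $\sigma_r=\sigma_c$. We neither use nor address that conjecture.
$(b)$ The threshold is where the sum of the Bhattacharyya coefficients between $\mu$ and its non-zero lattice translates equals~$1$. The analogous condition for planted matchings on the complete bipartite graph was predicted in~\cite{SSZ} and proved in~\cite{DWXY}, and we borrow this idea from there. In fixed dimension the condition is not sharp: for $\alpha=2d$ the sum is infinite, and Theorem~\ref{T1} still gives a rigid phase.
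$(c)$ Nearest-neighbor exchanges of labels contribute $\lambda=2d\,e^{-1/(8\sigma^2)}$ to the sum. Exchanges across $k$-dimensional diagonals contribute about $\lambda^k/k!$. The constant $\log2$ solves $e^\lambda-1=1$, so the proof of tolerance must use diagonals of arbitrarily high order.

\subsection{Labelings}
Labelings play a similar role in the treatment of the heat flow on $\Upsilon$ by Dello Schiavo and Suzuki~\cite[\S\S4.1, 5.2]{DS}, which builds on~\cite{KLR,Den,EH}. The heat kernel measure $\mathsf h_t(\gamma,\cdot)$ is the image of an infinite product kernel under the map that forgets labels, whichever labeling of $\gamma$ is used. To compare $\mathsf h_t(\gamma,\cdot)$ with $\mathsf h_t(\eta,\cdot)$, one may therefore choose convenient labelings and tensorize a one-particle inequality. In~\cite{DS} this gives Harnack and contraction estimates in terms of the transportation distance
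\[
\dU(\gamma,\eta)^2:=\inf\Big\{\sum_i|a_i-b_i|^2:\ \gamma=\sum_i\delta_{a_i},\ \eta=\sum_i\delta_{b_i}\Big\}.
\]

The measures $P$ and $P_0$ are kernels of this kind, started from $\Z^d$ and $\Z^d\setminus\{0\}$. These two configurations are at infinite distance, so no fixed choice of labelings helps. We use the correspondence in both directions. To prove rigidity, we lift a coupling of configurations to a pair of labelings and show that they cannot differ along an infinite path. To prove tolerance, we choose the labeling at random and tensorize a $\chi^2$-bound. Averaging over random paths in this way goes back to~\cite{ACHZ,BP,PS}, and in oriented percolation to the argument of Kesten in~\cite{CD}.

\subsection{Applications}
We first complete the phase diagram for power laws.

\begin{Cor}[\S\ref{ss:power}]\label{C3}
Let $Y$ have a density comparable to $(1+|y|)^{-\alpha}$ with $\alpha>d$. The lattice perturbed by $\eps Y$ is
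\begin{enumerate}[$(i)$]
\item tolerant for every $\eps>0$, if $\alpha<2d$;
\item rigid for every $\eps>0$, if $\alpha\ge2d$ and $d\le2$;
\item rigid for small $\eps$ and tolerant for large $\eps$, if $\alpha\ge2d$ and $d\ge3$.
\end{enumerate}
\end{Cor}

The new case is $\alpha=2d$ in~$(iii)$. On the line, Holroyd and Soo asked whether an infinite mean implies insertion tolerance, and the Cauchy law is a counterexample~\cite[Thm.~1.4]{PS}. For regularly varying densities we obtain the exact condition.

\begin{Cor}[\S\ref{ss:power}]\label{C4}
Let $d=1$, and let $Y$ have a symmetric positive density $p$ that is non-increasing on $[0,\infty)$ and regularly varying at infinity. Then $\Pi$ is tolerant if $\int_1^\infty\frac{\dd r}{r^3p(r)}<\infty$, and rigid otherwise.
\end{Cor}

\paragraph{Overview}
Three points remain undecided. We say nothing about $\sigma=\sigma_c$ itself. Theorem~\ref{T1} locates the transition only up to constants. For $d=2$, our criteria leave a gap among slowly varying corrections to the decay $|y|^{-4}$.

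\section{Background}

\subsection{Product kernels}
Let $\Omega:=(\R^d)^{\Z^d}$ and $\bm:=\mu^{\otimes\Z^d}$. The maps that forget labels are
\[
\Lb(y):=\sum_{x}\delta_{x+y_x},\qquad\Lb_0(y):=\sum_{x\ne0}\delta_{x+y_x}.
\]
Since $\E\,\Pi([0,1)^d)=1$, they take values in $\Upsilon$ for $\bm$-a.e.\ $y$. The images of $\bm$ under them are $P$ and $P_0$. We call the points of $\Z^d$ \emph{sites}. We use two results from the literature.

\begin{thm}[Peres--Sly {\cite[Prop.~1.5, Thm.~1.3]{PS}}]\label{t:PS}
\leavevmode
\begin{enumerate}[$(i)$]
\item Let $\mu$ have an everywhere positive density. Then either $P\perp P_0$ or $\Pi$ is tolerant. The latter is equivalent to deletion tolerance, and to insertion tolerance.
\item Let $d\ge3$ and $\mu=N(0,\sigma^2I_d)$. There are $0<\sigma_r\le\sigma_c<\infty$ such that $\Pi$ is rigid for $\sigma<\sigma_r$ and not rigid for $\sigma>\sigma_r$, while $P\perp P_0$ for $\sigma<\sigma_c$ and $\Pi$ is tolerant for $\sigma>\sigma_c$.
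\end{enumerate}
\end{thm}

An \emph{oriented path} is a sequence in $\Z^d$ that starts at $0$ and has increments in $\{e_1,\dots,e_d\}$.

\begin{thm}[Benjamini--Pemantle--Peres {\cite[Thm.~1.3]{BPP}}]\label{t:BPP}
For $d\ge3$ there are a law on infinite oriented paths and $\eta_d>0$ such that the number $I$ of edges common to two independent samples satisfies $\E(1+\eta_d)^I<\infty$.
\end{thm}

\subsection{Comparing two labelings}

\begin{defs}[Alternating paths]
An \emph{alternating path} for $(y,y')\in\Omega^2$ is an infinite sequence of distinct sites $x_0,x_1,\dots$ with
\[
x_i+y_{x_i}=x_{i+1}+y'_{x_{i+1}},\qquad i\ge0.
\]
\end{defs}

Such paths already appear in the proof of~\cite[Lem.~2.2]{PS}.

\begin{lem}[Lifting a coupling]\label{l:path}
Suppose that $\Pi$ is not rigid. Then there is a non-zero measure $\Q$ on $\Omega^2$, with both marginals dominated by $\bm$, such that $\Q$-a.e.\ pair has an alternating path.
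\end{lem}

\begin{proof}
Choose a bounded Borel set $B$ for which $\Pi(B)$ is not determined by $\Pi|_{B^c}$. Let $y,y'$ have law $\bm$, have the same configuration outside $B$, and be conditionally independent given that configuration. Set
\[
S:=\{x:x+y_x\in B\},\qquad T:=\{x:x+y'_x\in B\}.
\]
The conditional law of $|S|$ is not a.s.\ a Dirac mass, so $\{|T|>|S|\}$ has positive probability. Let $\Q$ be the law of $(y,y')$ restricted to this event.

There is a bijection $\varphi\colon\Z^d\setminus S\to\Z^d\setminus T$ with $x+y_x=\varphi(x)+y'_{\varphi(x)}$. Starting from each site of $T$, iterate $\varphi$ until $S$ is reached. Since $\varphi$ is injective and its range misses $T$, these orbits are self-avoiding and pairwise disjoint. At most $|S|$ of them are finite, so one is an alternating path.
\end{proof}

In the other direction, we prescribe the alternating path.

\begin{defs}[Shift along a path]\label{d:shift}
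Given random distinct sites $x_0=0,x_1,\dots$ and random points $\xi_0,\xi_1,\dots$ in $\R^d$, set
\[
U_{x_i}:=\xi_i-x_i,\qquad U'_{x_{i+1}}:=\xi_i-x_{i+1},\qquad i\ge0.
\]
Let $U'_0$, and the values $U_x=U'_x$ at sites off the path, be independent samples from $\mu$, independent of everything else. Then $\Lb(U)=\Lb_0(U')$.
\end{defs}

\begin{lem}[Random labelings]\label{l:L2}
Let $U,U'$ be as in Definition~\ref{d:shift}. Let $\omega$ be a random element on the same probability space and $\tilde\omega$ an independent copy. Suppose that each of $U$ and $U'$ has the following property. There is a filtration $(\mathcal F_t)$ generating the Borel $\sigma$-algebra of $\Omega$ such that its conditional law given $\omega$ has an $\bm$-density $f_t^\omega$ on $\mathcal F_t$, and
\begin{equation}\label{eq:L2}
\sup_t\ \E\int f_t^\omega f_t^{\tilde\omega}\dd\bm<\infty.
\end{equation}
Then $P$ and $P_0$ are not mutually singular, and $\Pi$ is not rigid.
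\end{lem}

\begin{proof}
The densities $\E f_t^\omega$ form a martingale, which is bounded in $L^2(\bm)$ by~\eqref{eq:L2}. Hence the laws of $U$ and $U'$ are absolutely continuous with respect to $\bm$. The law of $\Lb(U)=\Lb_0(U')$ is then absolutely continuous with respect to both $P$ and $P_0$.

Suppose that $\Pi$ were rigid, with $\Pi(B_n)=N_n(\Pi|_{B_n^c})$ a.s.\ for the ball $B_n$ of radius $n$. When $Y_0\in B_n$ we would have $\Pi_0(B_n)=N_n(\Pi_0|_{B_n^c})-1$. So $\{\gamma:\gamma(B_n)=N_n(\gamma|_{B_n^c})\text{ for all }n\}$ would be $P$-conull and $P_0$-null, a contradiction.
\end{proof}

\section{The weak \texorpdfstring{$L^d$}{Ld} threshold}

This section proves Theorem~\ref{T1}, in the following slightly stronger form.

\begin{thm}\label{t:weak}
\leavevmode
\begin{enumerate}[$(i)$]
\item If $[Y]\le10^{-10}$, then $\Pi$ is rigid.
\item For $d\ge3$ there is $M_d<\infty$ with the following property. Suppose that $Y$ has a density $p$ with $p\ge a$ on $\{|y|\le\rho\}$, where $a\rho^{2d}\ge M_d$. Then $P$ and $P_0$ are not mutually singular, and $\Pi$ is not rigid.
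\item For $d\ge3$ there is $C_d<\infty$ such that every radially non-increasing density with $[Y]\ge C_d$ satisfies the hypothesis of~$(ii)$.
\end{enumerate}
\end{thm}

The last sentence of Theorem~\ref{T1} then follows from Theorem~\ref{t:PS}$(i)$.

\subsection{Small perturbations}
Write $\|\cdot\|$ for the supremum norm, $\Lambda(c,r):=\{z:\|z-c\|\le r\}$, and $L_k:=100^k$. With $\delta:=10^{-10d}$, the hypothesis of~$(i)$ gives
\begin{equation}\label{eq:tail}
\PP(\|Y\|>r)\le\delta r^{-d},\qquad r>0.
\end{equation}

A \emph{jump} of $y\in\Omega$ is a pair $\{x,x+y_x\}$, and its \emph{length} is $\|y_x\|$. A \emph{chain} for $(y,y')$ is a sequence of points of $\R^d$ in which any two consecutive points form a jump of $y$ or of $y'$. The next definition involves only one field at a time. This is what will allow arbitrary couplings.

\begin{defs}[Bad boxes]
Let $y\in\Omega$, $k\ge0$ and $c\in L_k\Z^d$. The pair $(0,c)$ is \emph{bad for $y$} if $\|y_x\|\ge\frac12$ for some site $x\in\Lambda(c,5)$. For $k\ge1$, the pair $(k,c)$ is \emph{bad for $y$} if at least one of the following holds:
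\begin{enumerate}[$(a)$]
\item $\|y_x\|>L_{k-1}$ for some site $x\in\Lambda(c,5L_k)$;
\item there are $c_1,c_2\in L_{k-1}\Z^d\cap\Lambda(c,4L_k)$ with $\|c_1-c_2\|>10L_{k-1}$ such that $(k-1,c_1)$ and $(k-1,c_2)$ are bad for $y$.
\end{enumerate}
Otherwise it is \emph{good}.
\end{defs}

\begin{lem}\label{l:bad}
For every $k$, the $\bm$-probability $b_k$ that $(k,c)$ is bad is at most $b:=2\cdot1100^d\delta$.
\end{lem}

\begin{proof}
By induction, badness of $(k,c)$ depends only on the $y_x$ with $x\in\Lambda(c,5L_k)$. So the two events in~$(b)$ are independent. By~\eqref{eq:tail}, we have $b_0\le33^d\delta$ and
\[
b_k\le(11L_k)^d\,\delta L_{k-1}^{-d}+900^{2d}\,b_{k-1}^2=\tfrac12b+900^{2d}\,b_{k-1}^2.
\]
Since $900^{2d}b\le\frac12$, the bound follows by induction.
\end{proof}

\begin{lem}\label{l:cross}
Let $(k,c)$ be good for both $y$ and $y'$. Then no chain with all jumps of length at most $L_k$ starts in $\Lambda(c,L_k)$ and leaves $\Lambda(c,3L_k)$.
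\end{lem}

\begin{proof}
We argue by induction on $k$. Take such a chain and stop it at its first exit from $\Lambda(c,3L_k)$. All its points then lie in $\Lambda(c,4L_k)$.

If $k=0$, all its jumps have length less than $\frac12$. Two consecutive jumps share an endpoint, so their sites are at distance less than $1$ and coincide. The chain thus has diameter less than $1$, which is impossible.

If $k\ge1$, all its jumps have length at most $L_{k-1}$, because~$(a)$ fails for both fields. For $j=1,2,3$, the chain therefore contains a point $z_j$ with
\[
(1+\tfrac j2)L_k\le\|z_j-c\|\le(1+\tfrac j2)L_k+L_{k-1}.
\]
Pick $c_j\in L_{k-1}\Z^d$ with $\|c_j-z_j\|\le L_{k-1}$. The points $c_j$ lie in $\Lambda(c,4L_k)$, and their mutual distances are at least $47L_{k-1}$. After visiting $z_j$, the chain leaves $\Lambda(c_j,3L_{k-1})$. By the induction hypothesis, each $(k-1,c_j)$ is bad for $y$ or for $y'$. Two of the three are bad for the same field. So~$(b)$ holds for that field, a contradiction.
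\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}$(i)$]
Let $A_k$ be the set of $y$ such that either $(k,0)$ is bad for $y$, or some jump of $y$ of length greater than $L_k$ has an endpoint in $\Lambda(0,3L_k)$. Every translate of this cube contains at most $(7L_k)^d$ sites. By~\eqref{eq:tail}, the expected number of such jumps starting in the cube is at most $7^d\delta$. The same bound holds for those landing in it. Hence
\[
\bm(A_k)\le b+2\cdot7^d\delta\le\tfrac15.
\]
If $y,y'\notin A_k$, then by Lemma~\ref{l:cross} no chain starts in $\Lambda(0,L_k)$ and leaves $\Lambda(0,3L_k)$.

Suppose that $\Pi$ is not rigid, and let $\Q$ be given by Lemma~\ref{l:path}. Write $f\bm$ and $f'\bm$ for its marginals and $\theta>0$ for its mass. Choose a finite set $F\subset\Z^d$ such that $f$ and $f'$ are within $\theta/10$, in $L^1(\bm)$, of their conditional expectations given $(y_x)_{x\in F}$.

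Let $y^F$ be $y$ with its coordinates in $F$ set to $0$, and put $A_k^F:=\{y:y^F\in A_k\}$. This event is contained in $A_k$ and is independent of $(y_x)_{x\in F}$. Therefore
\[
\Q(y\in A_k^F)+\Q(y'\in A_k^F)\le2\Big(\frac\theta5+\frac\theta{10}\Big)<\theta\qquad\text{for all }k.
\]
On the other hand, an alternating path eventually avoids $F$. From then on, the points $x_i,\ x_i+y_{x_i},\ x_{i+1},\dots$ form an unbounded chain for $(y^F,y'^F)$. So, for $\Q$-a.e.\ $(y,y')$ and all large $k$, one of $y,y'$ lies in $A_k^F$. This contradicts the last display, by Fatou's lemma.
\end{proof}

\subsection{Large perturbations}

\begin{lem}[Uniform targets]\label{l:unif}
Let $Y$ have density $p$. Let $\omega$ consist of random distinct sites $x_0=0,x_1,\dots$ and random cubes $Q_0,Q_1,\dots$. Let $\tau_i\in(0,1]$ be constants such that
\[
|Q_i|\,\min\{p(z-x_i),\,p(z-x_{i+1})\}\ge\tau_i,\qquad z\in Q_i.
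\]
Suppose that an independent copy $\tilde\omega$ satisfies $x_i\ne\tilde x_j$ for $i\ne j$, and that
\begin{equation}\label{eq:unif}
\E\prod_{i\ge1:\ x_i=\tilde x_i}\frac1{\tau_{i-1}\wedge\tau_i}<\infty.
\end{equation}
Then the conclusions of Lemma~\ref{l:L2} hold.
\end{lem}

\begin{proof}
Given $\omega$, let the $\xi_i$ be independent and uniform in $Q_i$. Then $U$ and $U'$ have conditionally independent coordinates. At $x_i$, their $\mu$-densities are bounded by $1/\tau_i$ and, for $i\geq 1$, by $1/\tau_{i-1}$, respectively. All other coordinates have law $\mu$.

Let $\mathcal F_t$ be generated by the coordinates in $\Lambda(0,t)$. The integral in~\eqref{eq:L2} is a product over sites, and a site contributes $1$ unless it lies on both paths. The origin contributes at most $1/\tau_0$. Any other common site $x_i$ contributes at most $1/(\tau_{i-1}\wedge\tau_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}$(ii)$ and $(iii)$]
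Let $\kappa_d$ be the volume of the unit ball.

$(ii)$ Since $\kappa_da\rho^d\le1$, we have $\rho^d\ge\kappa_dM_d$. So $\rho\ge2d^{3/2}$ if $M_d$ is large. Let $R$ be the largest multiple of $d$ with $R\le\rho/(2\sqrt d)$. Then $R\ge\rho/(4\sqrt d)$.

Let $(u_i)$ have the law in Theorem~\ref{t:BPP}, and put $Q_i:=Ru_i+[0,R)^d$. Set $x_0:=0$. Given $(u_i)$, choose the $x_i$ with $i\ge1$ independently as follows. If $u_{i+1}-u_i=e_j$, then $x_i$ is uniform among the $R^d/d$ sites of $Q_i$ whose first coordinate is congruent to $j$ modulo $d$.

Every point of $Q_i$ is within distance $\rho$ of $x_i$ and of $x_{i+1}$, so we may take $\tau_i=aR^d$. Since the paths are oriented, $x_i\ne\tilde x_j$ for $i\neq j$. Given both oriented paths, the events $\{x_i=\tilde x_i\}$ with $i\ge1$ are independent. They have probability $dR^{-d}$ if the $i$-th edges agree, and $0$ otherwise. The expectation in~\eqref{eq:unif} is therefore at most
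\[
\E\Big(1+\frac d{aR^{2d}}\Big)^I.
\]
This is finite as soon as $d\,(4\sqrt d)^{2d}/M_d\le\eta_d$.

$(iii)$ Write $p(y)=\phi(|y|)$ and $A:=\sup_\rho\rho^{2d}\phi(\rho)$. Integration gives $\PP(|Y|>r)\le\kappa_dAr^{-d}$, so $A\ge[Y]^d/\kappa_d$. If $[Y]^d\ge2\kappa_dM_d$, then some $\rho$ satisfies $\rho^{2d}\phi(\rho)\ge M_d$, and we take $a=\phi(\rho)$.
\end{proof}

\section{The critical variance in high dimension}

Throughout this section, except in Proposition~\ref{p:bhat} and Remark~\ref{r:sparse}, we take $\mu=N(0,\sigma^2I_d)$ and set $q:=e^{-1/(8\sigma^2)}$.

\begin{thm}\label{t:gauss}
Fix $\lambda>0$, and let $\sigma=\sigma(d)$ be defined by $2dq=\lambda$.
\begin{enumerate}[$(i)$]
\item If $\lambda<\log2$, then $\Pi$ is rigid for all large $d$.
\item If $\lambda>\log2$, then $\Pi$ is tolerant for all large $d$.
\end{enumerate}
\end{thm}

By Theorem~\ref{t:PS}$(ii)$, we get $\sigma\le\sigma_r$ in the first case and $\sigma\ge\sigma_c$ in the second. Since $\sigma_r\le\sigma_c$, Theorem~\ref{T2} follows.

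\subsection{The Bhattacharyya criterion}

\begin{prop}\label{p:bhat}
Let $Y$ have a density $p$ with
\[
\beta:=\sum_{v\in\Z^d\setminus\{0\}}\int\sqrt{p(z)\,p(z-v)}\dd z<1.
\]
Then $\Pi$ is rigid.
\end{prop}

\begin{proof}
For $\bm$-a.e.\ $y$ we have $0<p(y_x)<\infty$ at every site. For a site $x_0$, define
\[
W_n(y):=\sum\ \prod_{i=0}^{n-1}\sqrt{\frac{p(y_{x_i}-v_i)}{p(y_{x_i})}},\qquad
W_n'(y):=\sum\ \prod_{i=0}^{n-1}\sqrt{\frac{p(y_{x_{i+1}}+v_i)}{p(y_{x_{i+1}})}}.
\]
Here $v_i:=x_{i+1}-x_i$, and the sums run over $x_1,\dots,x_n$ such that $x_0,\dots,x_n$ are distinct. By independence, both have $\bm$-expectation at most $\beta^n$. Hence both tend to $0$ for $\bm$-a.e.\ $y$, simultaneously for all $x_0$.

Along an alternating path for $(y,y')$ we have $y'_{x_{i+1}}=y_{x_i}-v_i$. The corresponding terms of $W_n(y)$ and $W'_n(y')$ are then reciprocal, so $W_n(y)W_n'(y')\ge1$ for all $n$. Thus no measure $\Q$ as in Lemma~\ref{l:path} exists.
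\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}$(i)$]
In the Gaussian case,
\[
\beta=\sum_{v\ne0}q^{|v|^2}=\Big(\sum_{j\in\Z}q^{j^2}\Big)^d-1\longrightarrow e^\lambda-1<1.\qedhere
\]
\end{proof}

\begin{rem}[Irregular densities]\label{r:sparse}
Let $Y$ be the sum of a $\Z^d$-valued vector, with point masses $p_k$, and an independent uniform point of $[0,1)^d$. Then $\beta=(\sum_k\sqrt{p_k})^2-1$, wherever the atoms are placed. So there are rigid perturbed lattices with arbitrarily heavy tails, in every dimension.
\end{rem}

\subsection{A random relabeling}
Fix $\lambda>\log2$ and let $d$ be large. All asymptotic notation refers to $d\to\infty$. Set
\[
s:=\Big\lfloor\frac d{\log d}\Big\rfloor,\qquad m:=\lceil(\log d)^{1/4}\rceil,\qquad w:=(\log d)^{2/3},\qquad\lambda_*:=2(d-s)q.
\]
Since $\lambda_*\to\lambda$ and $e^\lambda-1>1$, there are constants $K\in\mathbb N$ and $\zeta>1$, independent of $d$, with
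\[
Z:=\sum_{k=1}^K\frac{\lambda_*^k}{k!}\ge\zeta.
\]
We shall use that $q^{-1}\le3d$, that $\sigma^{-2}\sim8\log d$, and that $mw=o(\log d)$.

\paragraph{The path}
Call the last $s$ coordinate axes \emph{vertical} and the others \emph{horizontal}. The \emph{height} of a site is the sum of its vertical coordinates. A \emph{direction} is one of the vectors $\pm e_j$.

A \emph{block} is a random sequence of steps $(v_1,\dots,v_m)$, sampled as follows. Draw independent $k_1,\dots,k_m\in\{1,\dots,K\}$ with probabilities $\lambda_*^k/(k!\,Z)$, and put $n:=\sum_ik_i\le mK$. Draw a uniform ordered $n$-tuple of horizontal directions on distinct axes. Let $v_1$ be the sum of the first $k_1$ of them, $v_2$ the sum of the next $k_2$, and so on.

The path $\omega$ starts at $X_0=0$. In stage $t\ge0$ it starts at $X_t$ and performs the steps of an independent block. It then makes one \emph{vertical step} $e_{h_t}$, along an independent uniform vertical axis, and arrives at $X_{t+1}$. The sites from $X_t$ to the end of the block are distinct and have height $t$. So the path is self-avoiding. We refer to blocks and vertical steps together as \emph{pieces}.

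\paragraph{The points}
Consider a piece that uses the directions $u_1,\dots,u_n$, with $n=1$ for a vertical step. Independently for each piece, draw independent $N(0,\sigma^{-2})$ variables $\ell_1,\dots,\ell_n$ conditioned on
\[
\mathcal C_n:=\Big\{\max_a|\ell_a|\le w,\ \ \Big|\sum_a\ell_a\Big|\le1\Big\}.
\]
Let $\pi_n$ be the probability of $\mathcal C_n$ before conditioning. To a step from $x$ to $x+v$ we attach a point $\xi$ with
\[
(\xi-x)\cdot u_a=\tfrac12+\sigma^2\ell_a\qquad\text{for each direction $u_a$ occurring in $v$}.
\]
The remaining coordinates of $\xi-x$ are independent $N(0,\sigma^2)$ variables. Let $U,U'$ be given by Definition~\ref{d:shift}.

\paragraph{The densities}
A \emph{mark} is a pair $\alpha=(x,u)$ of a site and a direction. Put $\ell_\alpha(y):=\sigma^{-2}(y_x\cdot u-\frac12)$. The density of $N(\frac12,\sigma^2)$ with respect to $N(0,\sigma^2)$, evaluated at $y_x\cdot u$, is $q^{-1}e^{\ell_\alpha/2}$.

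For the field $U$, give a step from $x$ to $x+v$ the marks $(x,u_a)$, where $u_a$ ranges over the directions in $v$. For $U'$, give it the marks $(x+v,-u_a)$, and note that $(\xi-x-v)\cdot(-u_a)=\frac12-\sigma^2\ell_a$. The law of $(\ell_a)_a$ is symmetric. So in both cases a piece with set of marks $M$, $|M|=n$, changes the law of the marked scalar coordinates by the density
\[
f_M:=\pi_n^{-1}\,\one_{\mathcal C_n}\big((\ell_\alpha)_{\alpha\in M}\big)\prod_{\alpha\in M}q^{-1}e^{\ell_\alpha/2}.
\]
Everything below applies to either choice of marks.

\begin{lem}[Overlap of two pieces]\label{l:overlap}
Let $M,\tilde M$ be the sets of marks of two pieces. Then
\begin{equation}\label{eq:overlap}
\int f_Mf_{\tilde M}\dd\bm\le(de^w)^{|M\cap\tilde M|}\log d,\qquad\int f_M^2\dd\bm\le2q^{-|M|}\log d.
\end{equation}
\end{lem}

\begin{proof}
Before conditioning, $\PP(\max_a|\ell_a|>w)\le2mKe^{-\sigma^2w^2/2}\le\frac12$. Given $\max_a|\ell_a|\le w$, the $\ell_a$ are independent, symmetric and unimodal. Their sum is then symmetric and unimodal on $[-nw,nw]$, so it lies in $[-1,1]$ with probability at least $1/(nw)$. Hence
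\[
\pi_n\ge\frac1{2mKw}\ge\frac1{\log d}.
\]
In particular $f_M\le e^{1/2}q^{-|M|}\log d$, which gives the second bound.

For the first bound, write $f_{\tilde M}\le(\log d)\prod_{\alpha\in\tilde M}g_\alpha$ with $g_\alpha:=q^{-1}e^{\ell_\alpha/2}\one_{\{|\ell_\alpha|\le w\}}$, and integrate against $f_M\bm$. There are three kinds of marks $\alpha=(x,u)\in\tilde M$.
\begin{itemize}
\item If $\alpha\in M$, use $g_\alpha\le3de^{w/2}\le de^w$.
\item If $(x,-u)\in M$, then $f_Mg_\alpha=0$, since $\sigma^2w<\frac12$.
\item The other $g_\alpha$ depend on distinct scalar coordinates not involved in $f_M$, and each has $\bm$-integral at most $1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The second moment}
Let $\tilde\omega$ be an independent copy of $\omega$. Let $F_t$ and $G_t$ be the integrals $\int f_Mf_{\tilde M}\dd\bm$ for the two blocks and for the two vertical steps of stage $t$, respectively.

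The blocks of stage $t$ involve only horizontal coordinates at sites of height $t$. The vertical steps involve only vertical coordinates, at height $t$ for $U$ and at height $t+1$ for $U'$. These families of scalar coordinates are pairwise disjoint. Let $\mathcal F_t$ be generated by all scalar coordinates except those in the families of stages $t,t+1,\dots$. Then
\begin{equation}\label{eq:factor}
\int f_t^\omega f_t^{\tilde\omega}\dd\bm=\prod_{j<t}F_jG_j.
\end{equation}
We have $G_t=1$ unless the two vertical steps traverse the same edge. In that case $G_t\le6d\log d$, by~\eqref{eq:overlap}.

\begin{lem}[Overlap of two blocks]\label{l:blocks}
Let $\mathcal S_t$ be the event that the two blocks of stage $t$ end at the same site. Conditionally on the previous stages, and uniformly in them,
\begin{enumerate}[$(i)$]
\item $\E F_t\le d^{o(1)}$;
\item $\E[F_t;\mathcal S_t]\le4\zeta^{-m}\log d+d^{-1+o(1)}$, if $X_t=\tilde X_t$.
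\end{enumerate}
\end{lem}

\begin{proof}
Condition also on the block of $\omega$. Let $k_1,\dots,k_m$ be its step sizes and $n$ their sum. Reveal the directions of the block of $\tilde\omega$ one at a time. Each is uniform among at least $2(d-s-mK)\ge d$ possibilities. So each is one of the directions used by the first block with conditional probability at most $mK/d$.

$(i)$ The number of such coincidences is at least $|M\cap\tilde M|$. By~\eqref{eq:overlap},
\[
\E F_t\le(1+mKe^w)^{mK}\log d=e^{O(mw)}=d^{o(1)}.
\]

$(ii)$ The two blocks have the same steps with probability
\[
\prod_{i=1}^m\frac{\lambda_*^{k_i}}{k_i!\,Z}\ \cdot\ \frac{\prod_ik_i!}{\prod_{j=0}^{n-1}2(d-s-j)}\le2Z^{-m}q^n.
\]
By the second bound in~\eqref{eq:overlap}, this case contributes at most $4\zeta^{-m}\log d$.

Now suppose that the blocks differ, but have the same start and the same end. They then use the same set of $n$ directions, which has probability at most $(mK/d)^n$. Moreover $M\ne\tilde M$, because the marks determine the steps: read them forwards from the common start for $U$, and backwards from the common end for $U'$. Thus $|M\cap\tilde M|\le n-1$. This case contributes at most
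\[
\Big(\frac{mK}d\Big)^n(de^w)^{n-1}\log d\le d^{-1}(mKe^w)^{mK}\log d=d^{-1+o(1)}.\qedhere
\]
\end{proof}

Let $H_t,\tilde H_t\in\Z^s$ be the vertical components of $X_t,\tilde X_t$. They are independent oriented random walks. Let $\varrho(H_t,\tilde H_t)$ be the conditional probability that $H_j=\tilde H_j$ for some $j\ge t$. The next estimate is classical~\cite{CD}, and we recall its proof.

\begin{lem}\label{l:meet}
For $h\ne\tilde h$, we have $\varrho(e_h,e_{\tilde h})=O(1/s)$.
\end{lem}

\begin{proof}
Put $a_t:=\max_z\PP(H_t=z)$, which is non-increasing in $t$. By symmetry,
\[
\Big(1-\frac1s\Big)\varrho(e_h,e_{\tilde h})\le\sum_{t\ge1}\PP(H_t=\tilde H_t)\le\sum_{t\ge1}a_t.
\]
Since $a_t\le t!\,s^{-t}$, the terms with $t\le s$ sum to at most $3/s$. By Stirling's formula,
\[
a_{js}=\frac{(js)!}{(j!)^s\,s^{js}}\le e\sqrt{js}\,(2\pi j)^{-s/2}.
\]
The remaining terms sum to at most $s\sum_{j\ge1}a_{js}$, which is exponentially small in $s$.
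\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}$(ii)$]
Define
\[
V_t:=\begin{cases}
1&\text{if }X_t=\tilde X_t,\\
d^{1/4}&\text{if }H_t=\tilde H_t\text{ and }X_t\ne\tilde X_t,\\
d^{-1/2}+d^{1/4}\varrho(H_t,\tilde H_t)&\text{if }H_t\ne\tilde H_t.
\end{cases}
\]
We claim that, conditionally on the stages before $t$,
\begin{equation}\label{eq:super}
\E[F_tG_tV_{t+1}]\le V_t.
\end{equation}

Suppose first that $H_t\ne\tilde H_t$. The two stages then involve different sites, so $F_t=G_t=1$. We always have $V_{t+1}\le d^{-1/2}+d^{1/4}\varrho(H_{t+1},\tilde H_{t+1})$. So~\eqref{eq:super} follows from the Markov property.

Suppose next that $H_t=\tilde H_t$. The event $\{h_t=\tilde h_t\}$ has probability $1/s$ and is independent of the blocks. There are three cases.
\begin{itemize}
\item If $h_t=\tilde h_t$ and $\mathcal S_t$ occurs, then $G_t\le6d\log d$ and $V_{t+1}=1$.
\item If $h_t=\tilde h_t$ and $\mathcal S_t$ fails, then $G_t=1$ and $V_{t+1}=d^{1/4}$.
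\item If $h_t\ne\tilde h_t$, then $G_t=1$, and $V_{t+1}\le2d^{-1/2}$ by Lemma~\ref{l:meet}.
\end{itemize}
Therefore
\[
\E[F_tG_tV_{t+1}]\le7(\log d)^2\,\E[F_t;\mathcal S_t]+\Big(\frac{d^{1/4}}s+2d^{-1/2}\Big)\E F_t.
\]
By Lemma~\ref{l:blocks}$(i)$, the second term is $o(1)$ and the first is at most $d^{o(1)}$. This proves~\eqref{eq:super} when $X_t\ne\tilde X_t$. When $X_t=\tilde X_t$, the first term is $o(1)$ by Lemma~\ref{l:blocks}$(ii)$, since $\zeta^{-m}(\log d)^3\to0$. The claim is proved.

It follows that $V_t\prod_{j<t}F_jG_j$ is a supermartingale started at $1$. Since $V_t\ge d^{-1/2}$, the expectation of~\eqref{eq:factor} is at most $d^{1/2}$ for all $t$, both for $U$ and for $U'$. Lemma~\ref{l:L2} and Theorem~\ref{t:PS}$(i)$ now give tolerance.
\end{proof}

\section{Applications}

\subsection{Power laws and low dimensions}\label{ss:power}
We need two further criteria. The first sharpens the heavy-tailed half of~\cite[Thm.~3.1]{PS}.

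\begin{prop}\label{p:grow}
Let $Y$ have a density $p(y)\ge\phi(|y|)$, where $\phi$ is positive and non-increasing. If $\int_1^\infty r^{-2d-1}\phi(r)^{-1}\dd r<\infty$, then $\Pi$ is tolerant.
\end{prop}

\begin{proof}
Take $Q_i:=[2^i,2^{i+1})^d$ and $x_0:=0$. For $i\ge1$, let the $x_i$ be independent and uniform in $Q_i\cap\Z^d$. Lemma~\ref{l:unif} applies with $\tau_i:=2^{id}\phi(2^{i+2}\sqrt d)$. The expectation in~\eqref{eq:unif} is at most
\[
\prod_{i\ge1}\Big(1+\frac{2^{-id}}{\tau_{i-1}\wedge\tau_i}\Big).
\]
This is finite by the hypothesis and the monotonicity of $\phi$. We conclude by Theorem~\ref{t:PS}$(i)$.
\end{proof}

The second criterion is an instance of the standard method of linear statistics~\cite{HS,GP}, and we include it for completeness.

\begin{prop}\label{p:linear}
Let $D(r):=\E[|Y|^2\wedge r^2]>0$. If $\int_1^\infty r^{1-d}D(r)^{-1}\dd r=\infty$, then $\Pi$ is rigid.
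\end{prop}

\begin{proof}
Put $\psi(\theta):=\E[1\wedge|\theta|^2|Y|^2]$. The hypothesis says that $1/\psi$ is not integrable near $0$. Given $\eta\in(0,1)$, normalize and smooth the restriction of $1/\psi$ to a suitable annulus. This gives a smooth even function $u\ge0$, supported in $\{|\theta|<\eta\}$, with $\int u=1$ and $\int u^2\psi\le\eta$.

The function $f(z):=\int e^{i\theta\cdot z}u(\theta)\dd\theta$ is a real Schwartz function, and $|f(z)-1|\le\eta|z|$. By Parseval's identity on the torus,
\[
\operatorname{Var}\int f\dd\Pi\le\sum_x\E\,|f(x+Y)-f(x)|^2=(2\pi)^d\int u(\theta)^2\,\E|e^{i\theta\cdot Y}-1|^2\dd\theta\le4(2\pi)^d\eta.
\]
For bounded $B$, it follows that $\E\int f\dd\Pi-\int_{B^c}f\dd\Pi$ converges in probability to $\Pi(B)$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
The density of $\eps Y$ is again comparable to $(1+|y|)^{-\alpha}$. Assertion~$(i)$ follows from Proposition~\ref{p:grow}.

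For~$(ii)$, we have $D(r)=O(r)$ if $d=1$ and $D(r)=O(\log r)$ if $d=2$. So Proposition~\ref{p:linear} applies.

For~$(iii)$, note that $[\eps Y]=\eps[Y]<\infty$. Theorem~\ref{t:weak}$(i)$ gives rigidity for small $\eps$. If $p\ge a>0$ on the unit ball, then the density of $\eps Y$ is at least $a\eps^{-d}$ on the ball of radius $\eps$. So Theorems~\ref{t:weak}$(ii)$ and~\ref{t:PS}$(i)$ give tolerance once $a\eps^d\ge M_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
If the integral converges, apply Proposition~\ref{p:grow}. If it diverges, the index $-\alpha$ of $p$ satisfies $\alpha\ge2$. For $\alpha>2$ we have $D(r)\le r\,\E|Y|=O(r)$. For $\alpha=2$, Karamata's theorem gives $D(r)\sim4r^3p(r)$. In both cases Proposition~\ref{p:linear} applies.
\end{proof}

\subsection{The heat flow on configuration space}
Let $\mathsf h_t(\gamma,\cdot)$ be the law at time $t$ of independent Brownian particles with generator $\Delta$ started from $\gamma$. Thus $\mathsf h_t(\Z^d,\cdot)=P$ with $\sigma^2=2t$. The estimates of~\cite{DS} compare such measures when the starting points are at finite distance $\dU$. Theorem~\ref{T2} gives the time at which the flow stops distinguishing two classes of configurations at infinite distance.

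\begin{prop}
Let $d\ge3$, $\dU(\gamma,\Z^d)<\infty$ and $\dU(\eta,\Z^d\setminus\{0\})<\infty$. Then $\dU(\gamma,\eta)=\infty$. The measures $\mathsf h_t(\gamma,\cdot)$ and $\mathsf h_t(\eta,\cdot)$ are mutually singular for $0<t<t_c$ and equivalent for $t>t_c$, where
\[
\frac1{t_c}=\frac2{\sigma_c^2}=16\log\frac{2d}{\log2}+o(1)\qquad\text{as }d\to\infty.
\]
\end{prop}

\begin{proof}
Every bijection from $\Z^d$ onto $\Z^d\setminus\{0\}$ moves infinitely many sites by at least $1$. By the triangle inequality, $\dU(\gamma,\eta)=\infty$.

Label $\gamma$ by $\Z^d$ with square-summable displacements. By the Cameron--Martin theorem, the corresponding Gaussian product measures are equivalent, and hence so are their images $\mathsf h_t(\gamma,\cdot)$ and $P$. In the same way, $\mathsf h_t(\eta,\cdot)$ is equivalent to $P_0$. Now apply Theorem~\ref{t:PS}$(ii)$ and Theorem~\ref{T2}.
\end{proof}

\end{document}
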